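\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fw}{\mathtt{F}_\omega}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Rc}{\mathcal{R}_\varepsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Num}{\mathbf{N}}
\newcommand{\nat}{\mathtt{nat}}
\newcommand{\op}[1]{\operatorname{\mathtt{#1}}}
\newcommand{\lift}{\op{lift}}
\newcommand{\flatten}{\op{flatten}}
\newcommand{\run}{\op{run}}
\newcommand{\mask}{\op{mask}}
\newcommand{\boost}{\op{boost}}
\newcommand{\out}{\op{out}}
\newcommand{\up}{\op{up}}
\newcommand{\collect}{\op{collect}}
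\newcommand{\suc}{\mathtt{succ}}
\newcommand{\all}{\mathtt{all}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\step}{\rightarrowtail}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\hgt}{dh}
\DeclareMathOperator{\dc}{dc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tok}{tok}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}

\title{The Exact Power of Polymorphic Polynomial Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a completeness theorem for the polymorphic polynomial
interpretations of Czajka and Kop. A finite left-linear first-order rewrite
system has such an interpretation if and only if it terminates in the presence
of a choice operator, with derivation lengths bounded by a provably total
function of higher-order arithmetic. In particular, the method succeeds on every
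finite string rewriting system that higher-order arithmetic proves terminating.
A single interpretation, into one fixed type, always suffices, and it extends to
polymorphic $\beta$-reduction and recursion. Interpretations in
System~$\mathtt F$ correspond in the same way to second-order arithmetic.
\end{abstract}

\section{Introduction}

Polynomial interpretations are among the oldest methods for proving termination
of term rewriting. Over the natural numbers they are also among the weakest.
They force a doubly exponential bound on the length of derivations~\cite{HL89},
and they already fail on the rule
\begin{equation}\label{eq:running}
  \mathtt f(\mathtt f(x))\to\mathtt f(\mathtt g(\mathtt f(x))).
\end{equation}

Following van de Pol~\cite{Pol96} and Fuhs and Kop~\cite{FK12}, Czajka and
Kop~\cite{CK19} extended the method to impredicative polymorphism. Their
interpretations are terms of System~$\Fw$ with addition and multiplication. The
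language has no subtraction, maximum or test on its numbers, and every function
that it defines is weakly monotonic. They observed that polymorphism also helps
with systems that are not polymorphic, because data types can be encoded. In this
paper we determine how much it helps.

There are two evident limits. First, addition exists at every type, so every
interpretation of a system $\R$ extends to
\[
  \Rc=\R\cup\{\mathtt c(x,y)\to x,\ \ \mathtt c(x,y)\to y\},
\]
where $\mathtt c$ is fresh. This excludes Toyama's terminating rule
$\mathtt f(\mathtt a,\mathtt b,x)\to\mathtt f(x,x,x)$, which loops when choice is
added~\cite{Toy87}. Second, an interpretation is a program which computes a bound
on derivation lengths. We show that, for left-linear systems, there is no third
limit.

\begin{theorem}\label{thm:main}
For a finite left-linear first-order rewrite system $\R$, the following are
equivalent.
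\begin{enumerate}
\item One polymorphic polynomial interpretation orients all rules of $\R$
  strictly.
\item Rule removal with such interpretations proves $\R$ terminating.
\item $\Rc$ terminates, and its derivational complexity is bounded by a provably
  total recursive function of higher-order arithmetic.
\end{enumerate}
In \textup{(1)}, terms can always be interpreted in the type
$\nat\to\forall\beta.(\beta\to\beta)\to\beta\to\beta$. The same equivalence holds
between interpretations without higher kinds and second-order arithmetic.
\end{theorem}

For linear systems, and so for string rewriting, $\Rc$ can be replaced by $\R$.
Thus any termination proof for such a system that can be carried out in
higher-order arithmetic, whatever its technique, can be replaced by one
polynomial interpretation. The method also covers all finite left-linear simply
terminating systems. Without left-linearity, it still subsumes the lexicographic
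path order and the Knuth--Bendix order.

\medskip\noindent\textbf{Related work.}
The calculus, its orderings and the soundness of the method are
from~\cite{CK19}. Arbitrary well-founded monotone algebras are complete for
first-order termination~\cite{Zan94}, since one may use the term algebra ordered
by rewriting. In our setting the ordering is fixed in advance, and the operations
must be written in a fixed total language.

The strength of a termination method is commonly measured by the derivation
lengths that it allows. Tight bounds are known for polynomial
interpretations~\cite{HL89}, simplification orders~\cite{Wei94,Lep04} and parts
of the dependency pair framework~\cite{MS11}. These are necessary conditions for
a method to apply, whereas the bound in Theorem~\ref{thm:main} is also
sufficient. Termination of $\Rc$ was studied by Gramlich~\cite{Gra94} and
Ohlebusch~\cite{Ohl94} in connection with modularity. The tokens of
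Section~\ref{sec:tokens} follow the idea of Engeler's graph model~\cite{Eng81};
similar finite elements occur in the normalisation proof of Coquand and
Spiwack~\cite{CS07}. Lemma~\ref{lem:dict} uses dictionary passing~\cite{WB89} in
Hinze's kind-indexed form~\cite{Hin02}.

\medskip\noindent\textbf{Our approach.}
One would like to interpret a term by its code together with its derivation
height. This fails for two reasons. The ordering is pointwise, so everything that
can be observed of the right-hand side of a rule must be dominated by the
left-hand side. Moreover, the variables of a rule range over \emph{all} closed
terms, and these include sums and products of codes. After proving the necessity
of condition~(3) in Section~\ref{sec:limits}, we deal with these problems as
follows:
\begin{itemize}
\item we show that every closed term of the type of Church numerals has a finite
  support, which programs can inspect and restrict (Section~\ref{sec:numerals});
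\item we make the rules act on finite sets, and derive from (3) that this action
  is effectively finite (Section~\ref{sec:tokens});
\item we interpret a symbol by a program which collects the supports of its
  arguments, builds a value that dominates every reduct, and restricts it to the
  correct support (Section~\ref{sec:interpretation}).
\end{itemize}
Applications follow in Section~\ref{sec:consequences}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rewriting and definable functions}

A \emph{system} is a finite set $\R$ of first-order rules $\ell\to r$ over a
finite signature $\Sigma$, where $\ell$ is not a variable and contains all
variables of $r$. It is \emph{left-linear} if no variable occurs twice in a
left-hand side, and \emph{linear} if the same also holds for right-hand sides.
The signature of $\Rc$ consists of $\Sigma$, $\mathtt c$ and a fresh constant
$\bot$.

We put $\max\emptyset=0$. The size of a term is $|t|$. Its depth is given by
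$\dep(x)=0$ and $\dep(f(t_1,\dots,t_n))=1+\max_i\dep(t_i)$. We fix $h\ge1$ with
$\dep(r)\le h$ for all rules, so that a rewrite step increases depth by at
most~$h$. The \emph{derivation height} $\hgt(t)$ is the supremum of the lengths of
derivations from $t$, and the \emph{derivational complexity} is
$\dc_\R(n)=\sup\{\hgt(t):|t|\le n\}$.

Let $\Num=\forall\beta.(\beta\to\beta)\to\beta\to\beta$, with Church numerals
$\ov n$ and successor $\suc$. A function on natural numbers is \emph{definable}
if a closed term of pure $\Fw$ computes it on Church numerals. Every function
that is primitive recursive in definable functions is definable. By Girard's
representation theorem~\cite{Gir72}, the definable functions are exactly the
provably total recursive functions of higher-order arithmetic. Those definable in
System~$\mathtt F$ are exactly the provably total recursive functions of
second-order arithmetic; see also \cite[Chapter~15]{GLT89}.

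\subsection{Polymorphic polynomial interpretations}

The \emph{interpretation terms} of~\cite{CK19} extend Church-style $\Fw$ with a
type $\nat$, constants $n:\nat$ for $n\in\mathbb N$, and operators
\[
 \oplus,\otimes:\forall\alpha.\alpha\to\alpha\to\alpha,\qquad
 \flatten:\forall\alpha.\alpha\to\nat,\qquad
 \lift:\forall\alpha.\nat\to\alpha .
\]
The types $\nat$ and $\Num$ are different: only $\Num$ can drive an iteration.
The reduction $\leadsto$ is the compatible closure of $\beta$-reduction and the
rules below. Here $\odot\in\{\oplus,\otimes\}$, and the default type constructors
are $\chi_*=\nat$ and $\chi_{\kappa\Rightarrow\kappa'}=\lambda\alpha.\chi_{\kappa'}$.
\[
\begin{array}{@{}l@{\qquad}l@{}}
 n\oplus_\nat m\leadsto n+m & n\otimes_\nat m\leadsto nm\\
 s\odot_{\sigma\to\tau}t\leadsto\lambda x.\,sx\odot_\tau tx &
 s\odot_{\forall\alpha.\sigma}t\leadsto\Lambda\alpha.\,s\alpha\odot_\sigma t\alpha\\
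 \lift_\nat s\leadsto s & \flatten_\nat s\leadsto s\\
 \lift_{\sigma\to\tau}s\leadsto\lambda x.\lift_\tau s &
 \flatten_{\sigma\to\tau}s\leadsto\flatten_\tau(s(\lift_\sigma0))\\
 \lift_{\forall\alpha.\sigma}s\leadsto\Lambda\alpha.\lift_\sigma s &
 \flatten_{\forall\alpha:\kappa.\sigma}s\leadsto
   \flatten_{\sigma[\alpha:=\chi_\kappa]}(s\chi_\kappa)
\end{array}
\]
This reduction is terminating and confluent, and the closed normal forms of type
$\nat$ are the numbers \cite[Section~4]{CK19}. We write $0$ and $1$ for
$\lift0$ and $\lift1$ at any type.

A \emph{test} for a closed type $\sigma$ is a sequence $\vec u$ of closed terms and
closed type constructors such that $s\vec u:\nat$ for $s:\sigma$. For closed $s,t$
we write $s\succeq t$ (or $s\succ t$) if, for every test, the value of $s\vec u$ is
at least (or greater than) that of $t\vec u$. For open terms this is required of
all closed instances. We write $s\approx t$ if $s\succeq t\succeq s$; note that
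${\leadsto}\subseteq{\approx}$. It is shown in \cite[Section~4]{CK19} that these
are the orderings defined there by coinduction, and that they satisfy \emph{weak
monotonicity}:
\[
 s\succeq s'\quad\text{implies}\quad t[x:=s]\succeq t[x:=s'].
\]
We use this property throughout, usually without mention.

\begin{lemma}\label{lem:tests}
Every test sends $\oplus$, $\otimes$ and $\lift n$ to $+$, $\times$ and $n$. For
every closed $\sigma$ there is a test $\vec u$ such that
$\flatten_\sigma s\leadsto^*s\vec u$ for all $s:\sigma$.
\end{lemma}
\begin{proof}
The first claim follows by induction on the length of the test. The rules for
$\flatten$ produce terms $\flatten_\tau(s\vec u)$, with $\tau$ and $\vec u$ closed
and independent of $s$. They continue until $\tau=\nat$, which is reached because
$\leadsto$ terminates.
\end{proof}

Hence the closed terms of a closed type form a commutative semiring modulo
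$\approx$, with least element $0$. The map $\flatten$ is a homomorphism that
preserves $\succeq$ and $\succ$, and $\flatten(\lift n)\approx n$. For a polynomial
$P\in\mathbb N[X_0,X_1,\dots]$ whose set of variables is $\{X_a:a\in S\}$, applying
tests gives:
\begin{itemize}
\item[(P1)] if $k_a\preceq k'_a$ for all $a\in S$, then
  $P(\vec k)\preceq P(\vec k')$;
\item[(P2)] if $k_a\succeq1$ for all $a\in S$, then $P(\vec k)\succeq k_a$ for all
  $a\in S$.
\end{itemize}

\begin{defn}
A term $t$ is \emph{safe} for $x$ if $s\succ s'$ implies
$t[x:=s]\succ t[x:=s']$. An \emph{interpretation} of $\Sigma$ consists of a closed
type $D$ and closed terms $\J(f)=\lambda x_1\dots x_n.t_f:D\to\dots\to D$, for
$f\in\Sigma$ of arity $n$, with $t_f$ safe for each $x_i$. We put $\sem x=x$ and
$\sem{f(t_1,\dots,t_n)}=\J(f)\sem{t_1}\dots\sem{t_n}$.

A system is \emph{orientable} if some interpretation has $\sem\ell\succ\sem r$ for
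all rules. It is \emph{orientable by rule removal} if it is a union
$\R_1\cup\dots\cup\R_m$ such that, for each $i$, some interpretation orients $\R_i$
by $\succ$ and all $\R_j$ with $j>i$ by $\succeq$.
\end{defn}

This is the method of \cite[Sections~5 and~6]{CK19} for a signature with one base
type. A sum is safe for $x$ as soon as one summand is, and $\lift$ and $\flatten$
preserve safety.

\section{The limits of the method}\label{sec:limits}

The type-directed operators do not give access to faster growing functions.

\begin{lemma}\label{lem:dict}
For every closed $U:\sigma\to\sigma$, the function sending $n$ to the value of
$\flatten(U^n0)$ is definable. If $U$ and $\sigma$ use no higher kinds, it is
definable in System~$\mathtt F$.
\end{lemma}
\begin{proof}
By a translation into pure $\Fw$, given in Appendix~\ref{app:dict}.
\end{proof}

\begin{proposition}\label{prop:necessary}
If $\R$ is orientable by rule removal, then $\dc_{\Rc}$ is bounded by a definable
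function.
\end{proposition}
\begin{proof}
Extend each of the $m$ interpretations by
$\J_i(\mathtt c)=\lambda xy.\,x\oplus y\oplus1$ and $\J_i(\bot)=0$, and add the
choice rules to $\R_1$. It suffices to consider ground terms. Put
\[
 U_i=\lambda y.\,y\oplus\textstyle\bigoplus_f\J_i(f)\,y\dots y ,
\]
and let $g(n)$ be the sum of the values of $\flatten(U_i^n0)$ for $i\le m$. This
function is definable and non-decreasing. Induction on $t$ gives
$\sem t_i\preceq U_i^{\dep(t)}0$. So the value of $\flatten\sem t_i$ is at most
$g(\dep(t))$. This value decreases with every $\R_i$-step, and does not increase
with $\R_j$-steps for $j>i$.

Define $E_{m+1}(n)=n$, and let $E_i(n)$ be the result of applying the map
$k\mapsto E_{i+1}(k)+h$ to $n$ exactly $g(n)+1$ times. These functions are
definable, non-decreasing and at least the identity. We claim that a derivation of
length $L$ by $\R_i\cup\dots\cup\R_m$, from a term of depth at most $n$, satisfies
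$n+hL\le E_i(n)$.

The proof is by downward induction on $i$. There are at most $g(n)$ steps by
$\R_i$, and they cut the derivation into at most $g(n)+1$ pieces. A piece of length
$L'$ that begins after $k$ steps starts at depth at most $n+hk$. Hence
$n+h(k+L')\le E_{i+1}(n+hk)$, and the next $\R_i$-step adds $h$ to the left-hand
side. This proves the claim, and $E_1$ is the required bound.
\end{proof}

\section{Non-standard numerals}\label{sec:numerals}

Besides the Church numerals, $\Num$ contains closed terms such as
$\ov2\oplus\ov5$ and $\Lambda\beta.\lambda sz.\,z\otimes\lift(\flatten(sz))$. We
need to compute with all of them.

\subsection{Supports}

\begin{lemma}\label{lem:shape}
Let $x:\Num$ be closed, and let $\beta$, $s:\beta\to\beta$ and $z:\beta$ be
variables. The normal form $B_x$ of $x\beta sz$ is generated by the grammar
\[
 B::=z\mid sB\mid B\oplus B\mid B\otimes B\mid\lift_\beta e,\qquad
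 e::=n\mid e\oplus e\mid e\otimes e\mid\flatten_\beta B .
\]
\end{lemma}
\begin{proof}
Use induction on normal terms of type $\beta$ or $\nat$ whose free variables are
among $\beta,s,z$. Such a term is not an abstraction, so its head is $s$, $z$, a
number or an operator. An operator has received all its arguments, since the term
has atomic type. Its type argument is not an arrow or a quantified type, since the
term is normal. So the type argument is $\beta$ or $\nat$, and it is $\beta$ in the
case of $\lift$ and $\flatten$.
\end{proof}

Reduction is stable under substitution. Thus applying $x$ to any type and any two
terms gives the corresponding instance of $B_x$, up to $\approx$.

\begin{defn}
We assign polynomials $P_B\in\mathbb N[X_0,X_1,\dots]$ and numbers $\|e\|$ by
\begin{gather*}
 P_z=X_0+1,\qquad P_{sB}=P_B(X_1,X_2,\dots)+1,\qquad P_{\lift e}=\|e\|,\\
 \|n\|=n,\qquad\|\flatten B\|=P_B(0,0,\dots),
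\end{gather*}
reading $\oplus$ and $\otimes$ as sum and product. We write $P_x$ for $P_{B_x}$.
The \emph{support} of $x$ is the finite set
$\supp(x)=\{a:X_a\text{ occurs in }P_x\}$.
\end{defn}

A program can evaluate $P_x$. For a type $\gamma$, let
$\Gamma=(\Num\to\gamma)\to\gamma$ and
\[
 z_\gamma=\lambda k.\,k\ov0\oplus1,\qquad
 s_\gamma=\lambda Fk.\,F(k\circ\suc)\oplus1,\qquad
 \run x=x\,\Gamma\,s_\gamma\,z_\gamma .
\]

\begin{lemma}\label{lem:run}
For closed $\gamma$, $x:\Num$ and $k:\Num\to\gamma$, we have
$\run x\,k\approx P_x(k\ov0,k\ov1,\dots)$.
\end{lemma}
\begin{proof}
Instantiate $\beta,s,z$ by $\Gamma,s_\gamma,z_\gamma$. We show by simultaneous
induction that $Bk\approx P_B(k\ov0,k\ov1,\dots)$ for all closed $k$, and that
$e\approx\|e\|$. For $\flatten$, note that
$\flatten_\Gamma B\leadsto\flatten_\gamma(B(\lift0))$, and that the induction
hypothesis gives $B(\lift0)\approx\lift P_B(0,0,\dots)$. The other cases follow
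directly from the definitions.
\end{proof}

\begin{lemma}\label{lem:supp}
For closed $x,y:\Num$, the supports of $x\oplus y$ and $x\otimes y$ are contained
in $\supp(x)\cup\supp(y)$. Moreover $\supp(\lift n)=\emptyset$ and
$\supp(\ov a)=\{a\}$, and $x\preceq y$ implies $\supp(x)\subseteq\supp(y)$.
\end{lemma}
\begin{proof}
We have $P_{x\oplus y}=P_x+P_y$, $P_{x\otimes y}=P_xP_y$, $P_{\lift n}=n$ and
$P_{\ov a}=X_a+a+1$. Every eventually constant sequence of numbers is the sequence
of values $k\ov0,k\ov1,\dots$ of some closed $k:\Num\to\nat$. So if $x\preceq y$,
then $P_x\le P_y$ on such sequences by Lemma~\ref{lem:run}. Finally, $X_a$ occurs
in a polynomial exactly when it is unbounded in $X_a$ with all other variables set
to $1$.
\end{proof}

\subsection{Restricting the support}

We next define an operation which removes everything outside a given set from the
support, and loses nothing if the support already lies in that set. The idea is to
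multiply each occurrence of $z$ below $a$ occurrences of $s$ by a weight $w\ov a$.
By itself this fails, because $\flatten$ evaluates its argument at the zero weight.
We compensate by carrying the flattened unweighted value along as a constant.

Let $W=\Num\to\nat$ and $\all=\lambda j.1:W$. For $F:W\to\beta$ put
$\boost F=F\oplus\lift(\flatten(F\,\all))$. Define
\begin{gather*}
 z'=\boost(\lambda w.\lift(w\ov0)\otimes z),\qquad
 s'=\lambda F.\boost\bigl(\lambda w.\,s(F(w\circ\suc))\bigr),\\
 \mask w\,x=\Lambda\beta.\lambda sz.\;x\,(W\to\beta)\,s'\,z'\,w .
\end{gather*}
A \emph{filter} for $A\subseteq\mathbb N$ is a closed $w:W$ with $w\ov a\approx1$
for $a\in A$ and $w\ov a\approx0$ for $a\notin A$. Its values on non-standard
numerals are arbitrary.

\begin{lemma}\label{lem:mask}
Let $w$ be a filter for $A$ and let $x:\Num$ be closed.
\begin{enumerate}
\item If $\supp(x)\subseteq A$, then $\mask w\,x\succeq x$.
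\item $\supp(\mask w\,x)\subseteq A$.
\item $\mask w\,x\preceq\mask\all\,x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix closed $\beta,s,z$. For an expression $B$ of Lemma~\ref{lem:shape}, write
$B^\circ$ for its instance at $\beta,s,z$ and $B'$ for its instance at
$W\to\beta,s',z'$. Use the same notation for $e$. For closed $F$, the term
$\boost F$ differs from $F$ by a constant, and
\begin{equation}\label{eq:boost}
 \flatten(\boost F)\succeq\flatten(F\,\all).
\end{equation}

(1) First, $P_B(0,0,\dots)=0$ implies $B^\circ\approx0$, and $\|e\|=0$ implies
$e^\circ\approx0$. This follows by simultaneous induction. The cases $z$ and $sB$
are vacuous, because their polynomials have a positive constant term.

Now we prove, by simultaneous induction:
\begin{itemize}
\item[(a)] $B'v\succeq B^\circ$ for each closed $v:W$ such that $v\ov a\succeq1$
  whenever $X_a$ occurs in $P_B$;
\item[(b)] $\flatten B'\succeq\flatten B^\circ$;
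\item[(c)] $e'\succeq e^\circ$.
\end{itemize}
For $z$ we have $z'v\succeq\lift(v\ov0)\otimes z\succeq z$. For $sB$ we have
$(sB)'v\succeq s(B'(v\circ\suc))\succeq sB^\circ$. In both cases, (b) follows from
\eqref{eq:boost} and the last inequality with $v=\all$. The case $\lift e$ follows
from (c), and the case $\flatten B$ from (b).

Sums, and products in (b) and (c), follow from Lemma~\ref{lem:tests}. For (a) and a
product $B\otimes C$, there are two cases. If $P_B$ or $P_C$ is zero, then
$(B\otimes C)^\circ\approx0$ by the first observation. Otherwise all variables of
$P_B$ and $P_C$ occur in $P_BP_C$, and the induction hypothesis applies to both
factors. Statement (a) for $B_x$ and $w$ gives (1).

(2) Take $\gamma=\nat$, and take $\Gamma,s_\gamma,z_\gamma$ for $\beta,s,z$. Then
$\run(\mask w\,x)\,k\approx B'_x\,w\,k$. Up to constants independent of $v$ and $k$,
the value of $z'vk$ is $v\ov0\cdot(k\ov0+1)$, and that of $(sB)'vk$ is
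$B'(v\circ\suc)(k\circ\suc)$. The value of $(\lift e)'vk$ is itself such a constant.
By induction, $B'vk$ depends on $v$ and $k$ only through the numbers
$v\ov a\cdot(k\ov a+1)$. So for $a\notin A$ the value of $B'_x\,w\,k$ does not depend
on $k\ov a$. By Lemma~\ref{lem:run}, $X_a$ does not occur in $P_{\mask w\,x}$.

(3) By induction on $B$, we have $B'v\preceq B'v'$ whenever
$v\ov a\preceq v'\ov a$ for all $a\in\mathbb N$.
\end{proof}

\section{Rewriting on finite sets}\label{sec:tokens}

A support will describe the shapes to which a term can reduce. From now on we
assume that $\Sigma$ has a symbol of positive arity. Otherwise a terminating system
is oriented, in any type, by $\J(f)=\lift(\hgt(f))$.

\begin{defn}
\emph{Tokens} are defined inductively: if $f\in\Sigma$ has arity $n$ and
$S_1,\dots,S_n$ are finite sets of tokens, then $f(S_1,\dots,S_n)$ is a token. Its
depth is one more than the maximal depth of a member of some $S_i$.
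\end{defn}

We identify a finite set $S\subseteq\mathbb N$ with the number $\sum_{a\in S}2^a$.
We also identify tokens with natural numbers, as follows. If there are $p$
constants and $q$ other symbols, then the constants are $0,\dots,p-1$, and
$f_j(\vec S)$ is $p+q\langle\vec S\rangle+j$ for $0\le j<q$, where
$\langle\cdot\rangle$ is Cantor's tupling function. This is a bijection, and
$f(\vec S)$ is greater than every member of every $S_i$.

Let $\xi$ assign finite sets of tokens to variables. For a term $t$ over $\Sigma$,
define the set $t^\xi$ by $x^\xi=\xi(x)$ and
$f(t_1,\dots,t_n)^\xi=\{f(t_1^\xi,\dots,t_n^\xi)\}$.

\begin{defn}
The relation $a\step b$ on tokens is generated by three kinds of steps:
\begin{itemize}
\item \emph{root:} $\ell^\xi=\{a\}$ and $b\in r^\xi$ for some rule $\ell\to r$ and
  some $\xi$;
\item \emph{deletion:} $b$ results from $a=f(\vec S)$ by removing a member of some
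  $S_i$;
\item \emph{insertion:} $b$ results from $a=f(\vec S)$ by adding $b'$ to $S_i$,
  where $a'\step b'$ for some $a'\in S_i$.
\end{itemize}
We write $\cl(a)$ and $\cl(S)$ for the sets of tokens reachable, in zero or more
steps, from $a$ and from members of $S$. We say that $a$ \emph{calls} $b$, written
$a\rhd b$, if $\ell^\xi\subseteq\cl(a)$ and $b\in\cl(t^\xi)$ for some rule
$\ell\to r$, some $\xi$, and some non-variable subterm $t$ of $r$.
\end{defn}

A token has finitely many $\step$-successors, and they can be computed primitive
recursively. Indeed, $\ell^\xi$ determines $\xi$ on the variables of the rule.

\begin{example}
For rule~\eqref{eq:running}, omit the braces around singletons. The token
$\mathtt f(\mathtt f(S))$ calls $\mathtt f(\mathtt g(\mathtt f(S)))$,
$\mathtt g(\mathtt f(S))$ and $\mathtt f(S)$. Every token in the closure of the
second has root $\mathtt g$, so the first never admits a root step. For Toyama's
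rule and $S=\{\mathtt a,\mathtt b\}$, on the other hand, the token
$\mathtt f(S,S,S)$ calls itself.
\end{example}

\begin{lemma}\label{lem:cong}
If $T_i\subseteq\cl(S_i)$ is finite for each $i$, then
$f(\vec T)\in\cl(f(\vec S))$.
\end{lemma}
\begin{proof}
Insert all tokens on paths from $S_i$ to the members of $T_i$, and then delete
those that are not in $T_i$.
\end{proof}

\begin{defn}
A system is \emph{bounded} if there is a definable function $d$ such that, for every
token $a$, the members of $\cl(a)$ have depth at most $d(a)$, and every $\rhd$-chain
from $a$ has at most $d(a)$ steps.
\end{defn}

The next proposition is the only place where the proof of Theorem~\ref{thm:main}
uses left-linearity.

\begin{proposition}\label{prop:bounded}
If $\R$ is left-linear and $\dc_{\Rc}$ is bounded by a definable function $g$, then
$\R$ is bounded.
\end{proposition}
\begin{proof}
All rewriting in this proof is by $\Rc$. For a ground term $s$, define $s\models a$
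by recursion on $a$:
\[
 s\models f(S_1,\dots,S_n)\quad\text{iff}\quad
 s\to^*f(s_1,\dots,s_n)\text{ with }s_i\models S_i\text{ for all }i .
\]
Here $s\models S$ means that $s\models a$ for all $a\in S$. If $s\to^*s'$ and
$s'\models a$, then $s\models a$.

Say that a substitution $\theta$ \emph{realises} $\xi$ on $t$ if
$\theta(x)\models\xi(x)$ for all variables $x$ of $t$. In that case
$t\theta\models t^\xi$, by induction on $t$. Conversely, if $t$ is linear and
$s\models t^\xi$, then $s\to^*t\theta$ for some $\theta$ that realises $\xi$ on $t$.
This is again an induction on $t$. For a variable take $\theta(t)=s$, and otherwise
use linearity to combine the substitutions for the arguments. Consequently, for
each rule,
\begin{equation}\label{eq:sim}
 s\models\ell^\xi\quad\text{implies}\quad
 s\to^+r\theta\text{ with }t\theta\models t^\xi
 \text{ for all subterms $t$ of $r$}.
\end{equation}

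It follows, by induction on the definition of $\step$, that $s\models a$ and
$a\step b$ imply $s\models b$. Hence $s\models a$ implies $s\models\cl(a)$. Using
\eqref{eq:sim} once more, if $s\models a$ and $a\rhd b$, then $s'\models b$ for some
$s'$ with $\hgt(s')<\hgt(s)$. Finally, induction on $b$ shows that if $s\models b$,
then $s$ has a reduct of depth at least $\dep(b)$. Thus
$\dep(b)\le\dep(s)+h\cdot\hgt(s)$.

For each token $a$ we obtain a term $s_a\models a$ by recursively replacing each set
$\{a_1,\dots,a_k\}$ with
$\mathtt c(s_{a_1},\dots\mathtt c(s_{a_k},\bot)\dots)$. So we may take
$d(a)=\dep(s_a)+h\cdot g(|s_a|)$.
\end{proof}

\begin{lemma}\label{lem:fuel}
If $\R$ is bounded, then each $\cl(a)$ is finite and the function $\cl$ is definable.
Moreover, there are definable functions $N$ and $M$ such that
\begin{align*}
 N(a)&=1+\max\cl(a)+h\cdot\max\{M(b):a\rhd b\},\\
 M(f(\vec S))&=2+\max\{N(f(\vec T)):T_i\subseteq S_i\text{ for all }i\}
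   +\textstyle\sum_i(\max S_i+3).
\end{align*}
\end{lemma}
\begin{proof}
The finite set of tokens of depth at most $k$ is primitive recursive in $k$. So
$\cl(a)$ and the finite set $\{b:a\rhd b\}$ are primitive recursive in $d$. If $a$
calls $f(\vec S)$, then it also calls each $f(\vec T)$ with $T_i\subseteq S_i$. Hence
the equations define $N$ by recursion along $\rhd$. To compute $N(a)$, list the
tokens reachable from $a$ by at most $d(a)$ calls, and iterate the equations on this
list $d(a)+1$ times. This is primitive recursive in $d$.
\end{proof}

\section{An interpretation for every bounded system}\label{sec:interpretation}

Fix a bounded system $\R$, and let $D=\nat\to\Num$. For closed $x:D$, put
$\tok(x)=\supp(x0)$. The component $x0$ carries the tokens which determine the
computation. The components $xe$ with $e\ge1$ will dominate those of all subterms.
They allow a rule to recover the values of its variables without exposing their
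tokens. Define
\begin{align*}
 \up x&=\lambda e.\,x(e\oplus1),\\
 \out w\,y&=\lambda e.\,\mask w\,(y0)\oplus(\lift e\otimes ye)\oplus1,\\
 \Psi y&=y\oplus\up y\oplus\run(y0)(\lambda b.y)\oplus\out\all\,y\\
  &\qquad\oplus(\lambda e.\,\ov0\oplus\suc(ye))\oplus\lift(\flatten y).
\end{align*}
The operator $\Psi:D\to D$ does not depend on $\R$. Its iterates will bound every
operation that we use. By weak monotonicity, $y\preceq\up y$. Therefore
$y\oplus y\preceq\Psi y$. Induction on $b$ also gives
$\lambda e.\ov b\preceq\Psi^{b+1}y$.

\begin{lemma}\label{lem:out}
Let $w$ be a filter for $A$ and let $x,y:D$ be closed.
\begin{enumerate}
\item If $x\preceq y$ and $\tok(x)\subseteq A$, then $x\prec\out w\,y$.
\item $\tok(\out w\,y)\subseteq A$.
\item $1\preceq\out w\,y\preceq\Psi y$ and $\up y\preceq\up(\out w\,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A test for $D$ begins with a term that reduces to a number $e$. For $e=0$ we have
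$\out w\,y\,e\approx\mask w\,(y0)\oplus1$, and for $e\ge1$ we have
$\out w\,y\,e\succeq ye\oplus1$. Under the hypotheses of (1),
$\mask w\,(y0)\succeq\mask w\,(x0)\succeq x0$ by Lemma~\ref{lem:mask}(1). The
remaining claims follow from Lemmas~\ref{lem:supp} and~\ref{lem:mask}.
\end{proof}

\subsection{Collecting a support}

A call of $\run$ passes one token at a time to its continuation, but we need the
whole set $\tok(x)$. No term can return this set as a numeral: its value would have
to be monotonic in $x$, and distinct numerals are incomparable. We therefore nest
calls of $\run$. Each branch sees a subset of $\tok(x)$, and some branch sees all of
it. The largest token bounds the depth of nesting that is needed.

Let $x:D$ and $F:\Num\to D$. Writing sets for their numerals, put
\begin{gather*}
 C_0=F,\qquad
 C_{j+1}=\lambda T.\,C_jT\oplus\run(x0)\bigl(\lambda b.\,C_j(T\cup\{b\})\bigr),\\
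 \collect x\,F=F\emptyset\oplus\run(x0)(\lambda b.\,C_{b+1}\emptyset).
\end{gather*}
This is an interpretation term: $T\cup\{b\}$ is definable, and $C_{b+1}$ is obtained
by using $\suc\,b$ as an iterator at type $\Num\to D$.

\begin{lemma}\label{lem:collect}
Let $x,y,F$ be closed and $S=\tok(x)$. Suppose that $FT\succeq1$ for all
$T\subseteq S$.
\begin{enumerate}
\item $\collect x\,F\succeq FS$.
\item $\tok(\collect x\,F)\subseteq\bigcup_{T\subseteq S}\tok(FT)$.
\item If $x\preceq y$ and $FT\preceq y$ for all $T\subseteq S$, then
  $\collect x\,F\preceq\Psi^{\max S+2}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:run}, each $C_jT$ with $T\subseteq S$ is, up to $\approx$, a
polynomial in the terms $FT'$ with $T'\subseteq S$. The same then holds for
$\collect x\,F$, and (2) follows from Lemma~\ref{lem:supp}.

For $T\subseteq S$ we have $C_{j+1}T\succeq C_jT\succeq1$. By (P2) also
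$C_{j+1}T\succeq C_j(T\cup\{b\})$ for $b\in S$. Thus $C_j\emptyset\succeq FS$ whenever
$j\ge|S|$. If $S$ is not empty, (P2) gives
$\collect x\,F\succeq C_{\max S+1}\emptyset\succeq FS$. If $S$ is empty, $FS$ is a
summand. This proves (1).

For (3), suppose that $y'\succeq x$, $v\preceq y'$, and $k\ov b\preceq y'$ for all
$b\in S$. Then (P1) gives
\[
 v\oplus\run(x0)\,k\;\preceq\;y'\oplus\run(x0)(\lambda b.y')\;\preceq\;\Psi y' .
\]
So $C_jT\preceq\Psi^jy$ for $T\subseteq S$, by induction on $j$. One further
application, with $y'=\Psi^{\max S+1}y$, gives (3).
\end{proof}

\subsection{Orienting the rules}

By Lemma~\ref{lem:fuel} there is a closed term $V:\Num\to D\to D$ such that
\[
 V\,\ov a\,u\approx\out w_a\,(\Psi^{N(a)}u)
\]
for each token $a$, where $w_a$ is a filter for $\cl(a)$. To obtain it, compute $N(a)$
as a Church numeral and use it to iterate $\Psi$. For the filter, compute membership
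in $\cl(a)$ as a Church numeral and apply it to $\nat$, $\lambda n.\,n\oplus1$ and $0$.

\begin{defn}\label{def:J}
For $f\in\Sigma$ of arity $n$, let $u$ abbreviate $x_1\oplus\dots\oplus x_n$, with
$u=0$ if $n=0$. Put
\begin{align*}
 \J(f)=\lambda x_1\dots x_n.\;&
 \collect x_1\bigl(\lambda T_1.\cdots\collect x_n
   \bigl(\lambda T_n.\,V\,(f(T_1,\dots,T_n))\,u\bigr)\cdots\bigr)\\
 &\oplus\lift(\flatten u),
\end{align*}
where $f(T_1,\dots,T_n)$ is the definable operation that forms a token.
\end{defn}

The last summand makes this interpretation safe.

\begin{lemma}\label{lem:J}
Let $x_1,\dots,x_n,y:D$ be closed, $a=f(\tok(x_1),\dots,\tok(x_n))$ and
$X=\J(f)\,x_1\dots x_n$. Then:
\begin{enumerate}
\item $X\succeq V\,\ov a\,u$;
\item $\tok(X)=\cl(a)$;
\item $\up x_i\preceq\up X$ for all $i$;
\item if $x_i\preceq y$ for all $i$, then $X\preceq\Psi^{M(a)}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
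Write $S_i=\tok(x_i)$. By Lemma~\ref{lem:out}(3), $V\,\ov b\,u\succeq1$ for all tokens
$b$. So Lemma~\ref{lem:collect} applies to each occurrence of $\collect$, from the
inside out, and this gives (1). Claim (3) follows from (1), Lemma~\ref{lem:out}(3)
and $x_i\preceq\Psi^{N(a)}u$.

For (2), Lemmas~\ref{lem:collect}(2) and~\ref{lem:out}(2) show that $\tok(X)$ is
contained in the union of the sets $\cl(f(\vec T))$ with $T_i\subseteq S_i$. This
union is $\cl(a)$. Conversely, let $b\in\cl(a)$. Then $b<N(a)$, so
$\lambda e.\ov b\preceq\Psi^{N(a)}u$. By Lemma~\ref{lem:out}(1) and claim (1),
$\lambda e.\ov b\preceq X$. Hence $b\in\tok(X)$ by Lemma~\ref{lem:supp}.

For (4), let $K$ be the maximum of the numbers $N(f(\vec T))$ with
$T_i\subseteq S_i$. Since $u\preceq\Psi^ny$, each corresponding value
$V\,(f(\vec T))\,u$ is bounded by $\Psi^{K+n+1}y$. By Lemma~\ref{lem:collect}(3), the
$i$th occurrence of $\collect$ adds $\max S_i+2$ to the exponent. The summand
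$\lift(\flatten u)$ adds $1$. The total is $M(a)$.
\end{proof}

\begin{theorem}\label{thm:sufficient}
Definition~\ref{def:J} orients all rules of $\R$ strictly. Hence every bounded system
is orientable.
\end{theorem}
\begin{proof}
Fix a rule $\ell\to r$ and closed values of type $D$ for its variables. We identify
each variable with its value, and put $\xi(x)=\tok(x)$. For a non-variable subterm
$t=f(t_1,\dots,t_n)$ of $\ell$ or $r$, let
$a_t=f(\tok\sem{t_1},\dots,\tok\sem{t_n})$. We claim that
\begin{equation}\label{eq:tok}
 \tok\sem t=\cl(a_t)=\cl(t^\xi).
\end{equation}
The first equality is Lemma~\ref{lem:J}(2). For the second, use induction on $t$. We
have $t_i^\xi\subseteq\tok\sem{t_i}\subseteq\cl(t_i^\xi)$, whether or not $t_i$ is a
variable. By Lemma~\ref{lem:cong}, $a_t$ and the member of $t^\xi$ are reachable from
each other.

Let $\ell=f(\ell_1,\dots,\ell_n)$, $a=a_\ell$ and
$u=\sem{\ell_1}\oplus\dots\oplus\sem{\ell_n}$. By \eqref{eq:tok} and the definition
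of root steps,
\[
 \tok\sem r\subseteq\cl(r^\xi)\subseteq\cl(\ell^\xi)=\cl(a).
\]
By \eqref{eq:tok} we also have $a\rhd a_t$ for every non-variable subterm $t$ of $r$.

Every variable $x$ of the rule occurs in some $\ell_i$. By Lemma~\ref{lem:J}(3),
\[
 x\preceq\up x\preceq\up\sem{\ell_i}\preceq\up u\preceq\Psi u .
\]
Put $m=\max\{M(b):a\rhd b\}$. Induction on subterms $t$ of $r$, using
Lemma~\ref{lem:J}(4), now gives $\sem t\preceq\Psi^{1+m\cdot\dep(t)}u$. In particular
$\sem r\preceq\Psi^{N(a)}u$. Both hypotheses of Lemma~\ref{lem:out}(1) are thus
satisfied. Together with Lemma~\ref{lem:J}(1) it yields
\[
 \sem r\;\prec\;\out w_a\,(\Psi^{N(a)}u)\;\approx\;V\,\ov a\,u\;\preceq\;\sem\ell .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication from (1) to (2) is trivial. By Girard's theorem,
Proposition~\ref{prop:necessary} gives the implication from (2) to (3), and
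Proposition~\ref{prop:bounded} with Theorem~\ref{thm:sufficient} gives the
implication from (3) to (1). The construction uses higher kinds only inside the term
that defines the given bound. Together with the second claim of
Lemma~\ref{lem:dict}, this proves the statement for second-order arithmetic.
\end{proof}

\section{Applications}\label{sec:consequences}

\subsection{Provable termination}

If higher-order arithmetic proves a system terminating, then by K\"onig's lemma it
proves its derivational complexity total. So a left-linear $\R$ is orientable
whenever $\Rc$ is provably terminating. For linear systems, choice preserves
termination by a result of Rusinowitch~\cite{Rus87}. We need a quantitative version.

\begin{corollary}\label{cor:linear}
A linear system is orientable if and only if $\dc_\R$ is bounded by a definable
function. In particular, every finite string rewriting system that higher-order
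arithmetic proves terminating is orientable.
\end{corollary}
\begin{proof}
For a ground term of $\Rc$, define a non-empty multiset of terms over $\Sigma$ as
follows. Let $\res(\bot)$ consist of one fixed variable, let
$\res(\mathtt c(s,t))=\res(s)\uplus\res(t)$, and let $\res(f(\vec t\,))$ consist of all
$f(\vec s\,)$ with $s_i\in\res(t_i)$.

If $t\to t'$, then there is an injection $\iota:\res(t')\to\res(t)$ with
$\iota(s)\to_\R^*s$ for all $s$, such that $\iota$ is not surjective or one of these
derivations is non-empty. For a choice step at the root, $\iota$ is the inclusion. For
a linear rule at the root, keep the choices made for the variables of $r$, and make
fixed choices for the erased variables. The property is preserved by contexts.

So $\sum_{s\in\res(t)}(1+\hgt_\R(s))$ decreases with every step, and
$\dc_{\Rc}(n)\le2^n(1+\dc_\R(n))$. Now apply Theorem~\ref{thm:main}. String rewriting
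systems are linear systems over unary symbols.
\end{proof}

The bound in Theorem~\ref{thm:main} cannot be lowered.

\begin{corollary}
For every definable $g$ there are an orientable linear system $\R$ and a constant $c$
with $\dc_\R(n+c)\ge g(n)$ for all $n$. Hence some first-order systems are orientable
only with the help of higher kinds.
\end{corollary}
\begin{proof}
Fix a provably total program for $g$. Let $T(n,k)$ say that on input $n$ it halts
within $k$ steps, with output at most $k$. Consider a counter machine that repeats the
following: clear the work registers, evaluate $T(n,k)$ while preserving $n$ and $k$,
stop if it holds, and otherwise increment $k$. Since $T$ is primitive recursive, one
pass needs only loops that count down a register which their body does not change.
So a pass ends from any configuration, and the machine provably halts from every
configuration. Started with $k=0$, it takes at least $g(n)$ steps.

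Represent configurations as
$\mathtt q(\mathtt s^{n_1}(\mathtt 0),\dots,\mathtt s^{n_j}(\mathtt 0))$ and
instructions by the evident linear rules. In an arbitrary term, each occurrence of a
state symbol independently performs part of a run whose initial counters are bounded
by the size of the term. So Corollary~\ref{cor:linear} applies. For the last claim,
take a definable $g$ that eventually exceeds every provably total function of
second-order arithmetic.
\end{proof}

\subsection{Simplification orders}

A system is \emph{simply terminating} if it terminates together with all projection
rules $f(x_1,\dots,x_n)\to x_i$. No provability hypothesis is needed in this case.

\begin{corollary}
Every left-linear simply terminating system is orientable without higher kinds.
\end{corollary}
\begin{proof}
Simple termination of finite systems is preserved by disjoint unions~\cite{KO92}, so
$\Rc$ is simply terminating. Hence no term of a derivation embeds homeomorphically in
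a later one. If the first term is ground and has size $n$, then the term after $k$
steps has depth at most $n+hk$. By Kruskal's theorem and K\"onig's lemma, sequences
with these two properties have a maximal length for each $n$. Both theorems are
provable in second-order arithmetic, so this length is a provably total function
there.
\end{proof}

Theorem~\ref{thm:sufficient} does not assume left-linearity, and boundedness can
often be established directly.

\begin{proposition}\label{prop:total}
Let $A$ be a recursive well-order with recursive operations $f_A$ that are strictly
monotonic in each argument. Suppose that $\ell_A>r_A$ for all rules of $\R$ and all
valuations. If higher-order arithmetic proves these facts, then $\R$ is orientable.
\end{proposition}
\begin{proof}
Put $v(f(\vec S))=f_A(v(S_1),\dots,v(S_n))$, where $v(S)$ is the greatest value of a
member of $S$, or the least element of $A$ if $S$ is empty. Then $v(t^\xi)$ is the
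value of $t$ under the valuation $v\circ\xi$. Strict monotonicity on a well-order
implies $f_A(\dots,x,\dots)\ge x$. It follows that $\step$ does not increase $v$, and
that root steps and calls decrease it.

We show that $\cl(a)$ is finite by lexicographic induction on $(v(a),\dep(a))$. For
$a=f(\vec S)$, the set $Z=\{f(\vec T):T_i\subseteq\cl(S_i)\}$ is finite by the
induction hypothesis. It is closed under deletion and insertion. Root steps from $Z$
lead to finitely many tokens of value less than $v(a)$, and these have finite
closures.

So $\rhd$ is finitely branching and well-founded. The least bound $d(a)$ therefore
exists, and exhaustive search finds it. The whole argument takes place in higher-order
arithmetic, so $d$ is definable.
\end{proof}

This covers every system oriented by a lexicographic path order or a Knuth--Bendix
order with natural number weights. Add a constant, extend the precedence to a total
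one, and take the ground terms for $A$.

\subsection{Adding polymorphic recursion}

Finally, we return to the polymorphic systems of~\cite{CK19}. Regard $\Sigma$ as a
signature over a base type $o$. Let $\R^+$ consist of $\R$, the two $\beta$-rules of
System~$\mathtt F$ with the application symbols $@$ and $\mathtt A$ of
\cite[Section~3]{CK19}, and the rules
\[
 \mathtt{rec}_\alpha(\vec q,f(x_1,\dots,x_n))\to
 q_f\,x_1\dots x_n\;\mathtt{rec}_\alpha(\vec q,x_1)\dots
   \mathtt{rec}_\alpha(\vec q,x_n).
\]
There is one such rule, and one argument $q_f:o^n\to\alpha^n\to\alpha$, for each
$f\in\Sigma$, whether or not $f$ is a constructor. Application on the right is
expressed by $@$.

\begin{proposition}
If $\R$ is bounded, then one interpretation orients all rules of $\R^+$ strictly. So
for left-linear $\R$, this is a further condition equivalent to those of
Theorem~\ref{thm:main}.
\end{proposition}
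\begin{proof}
Interpret $o$ by $D$ and $\Sigma$ by Definition~\ref{def:J}. As in
\cite[Section~6]{CK19}, the $\beta$-rules are oriented by
$\J(@)=\Lambda\alpha\beta.\lambda qx.\,qx\oplus\lift(\flatten x\oplus1)$ and
$\J(\mathtt A)=\Lambda\alpha\beta.\lambda x.\,x\beta\oplus1$. Let
$\rho_f(\vec x,\vec y\,)$ be the interpretation of $q_f\,\vec x\,\vec y$. For $v:D$ and
$y:\alpha$, put
\begin{align*}
 K_v&=\lift_\alpha\bigl(1\oplus\flatten v\oplus\textstyle\bigoplus_f\flatten q_f\bigr),\\
 \Theta_vy&=y\oplus K_v\oplus\run(v0)(\lambda b.y)\oplus
   \textstyle\bigoplus_f\rho_f(v,\dots,v,y,\dots,y),\\
 \J(\mathtt{rec})&=\Lambda\alpha.\lambda\vec q\,x.\;
   K_{\up x}\oplus\run(x0)\bigl(\lambda b.\,\Theta_{\up x}^{2b+2}0\bigr).
\end{align*}
The summand $K_{\up x}$ ensures safety.

Take a closed instance of a recursion rule. Let $X$ and $a$ be as in
Lemma~\ref{lem:J}, and let $v=\up X$. We have $x_i\preceq\up x_i\preceq v$, and every
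member of $\tok(x_i)$ is less than $a$. By (P1), each recursive call is bounded by
\[
 K_v\oplus\run(v0)(\lambda b.\,\Theta_v^{2a}0)\preceq\Theta_v^{2a+1}0 .
\]
So the right-hand side is bounded by $\Theta_v^{2a+2}0$. Since $a\in\tok(X)$, (P2)
shows that the left-hand side is at least $K_v\oplus\Theta_v^{2a+2}0$, which is
strictly greater.
\end{proof}

\section{Conclusions and future work}

We have characterised the finite left-linear first-order systems that have a
polymorphic polynomial interpretation. The method is limited only by its
compatibility with choice and by the growth of the functions definable in $\Fw$. For
string rewriting it is at least as strong as higher-order arithmetic.

The construction starts from a bound on derivation lengths, so it is not a practical
search procedure. It does show that, on the systems covered here, better automation
does not require a richer interpretation language.

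Two cases remain open. Without left-linearity, we have shown that condition~(3) of
Theorem~\ref{thm:main} is necessary and that boundedness is sufficient, but we have no
exact criterion. We also have no characterisation for arbitrary higher-order rules.
Our construction would need a monotonic way to assign tokens to an abstraction.

\appendix
\section{Proof of Lemma~\ref{lem:dict}}\label{app:dict}

We translate interpretation terms into pure $\Fw$ by passing, with each type, a
dictionary of its four operations. Let $\Delta_*(\tau)$ be the Church-encoded product of
\[
 \tau\to\tau\to\tau,\qquad\tau\to\tau\to\tau,\qquad\tau\to\Num,\qquad\Num\to\tau,
\]
with projections $\pi_\oplus,\pi_\otimes,\pi_{\mathrm f},\pi_{\mathrm l}$. At higher
kinds, put
\[
 \Delta_{\kappa\Rightarrow\kappa'}(\varphi)=
 \forall\alpha:\kappa.\,\Delta_\kappa(\alpha)\to\Delta_{\kappa'}(\varphi\alpha).
\]
The translation of type constructors is given by $\nat^\dagger=\Num$ and
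$(\forall\alpha:\kappa.\sigma)^\dagger=
\forall\alpha:\kappa.\,\Delta_\kappa(\alpha)\to\sigma^\dagger$. It commutes with the
other constructions.

For $\varphi$ of kind $\kappa$, we define a term
$\delta_\varphi:\Delta_\kappa(\varphi^\dagger)$. For a variable $\alpha$,
$\delta_\alpha$ is a fresh term variable. The dictionary $\delta_\nat$ consists of Church
addition, Church multiplication, and the identity twice. We put
$\delta_{\varphi\psi}=\delta_\varphi\,\psi^\dagger\,\delta_\psi$ and
$\delta_{\lambda\alpha.\varphi}=\Lambda\alpha.\lambda\delta_\alpha.\,\delta_\varphi$.
These clauses already determine $\delta_{\chi_\kappa}$. The components of
$\delta_{\sigma\to\tau}$ are
\[
 \lambda stx.\,\pi_\odot\delta_\tau(sx)(tx),\qquad
 \lambda s.\,\pi_{\mathrm f}\delta_\tau(s(\pi_{\mathrm l}\delta_\sigma\ov0)),\qquad
 \lambda nx.\,\pi_{\mathrm l}\delta_\tau n,
\]
and those of $\delta_{\forall\alpha:\kappa.\sigma}$ are
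\begin{gather*}
 \lambda st.\Lambda\alpha.\lambda\delta_\alpha.\,
   \pi_\odot\delta_\sigma(s\alpha\delta_\alpha)(t\alpha\delta_\alpha),\\
 \lambda s.\bigl(\Lambda\alpha.\lambda\delta_\alpha.\,
   \pi_{\mathrm f}\delta_\sigma(s\alpha\delta_\alpha)\bigr)\,
   \chi_\kappa^\dagger\,\delta_{\chi_\kappa},\qquad
 \lambda n.\Lambda\alpha.\lambda\delta_\alpha.\,\pi_{\mathrm l}\delta_\sigma n .
\end{gather*}
Induction on $\varphi$ gives
$\delta_{\varphi[\alpha:=\psi]}=
\delta_\varphi[\alpha:=\psi^\dagger][\delta_\alpha:=\delta_\psi]$. Hence convertible
type constructors have convertible dictionaries.

On terms, put $n^\dagger=\ov n$,
$(\Lambda\alpha.s)^\dagger=\Lambda\alpha.\lambda\delta_\alpha.\,s^\dagger$ and
$(s\varphi)^\dagger=s^\dagger\varphi^\dagger\delta_\varphi$. Translate each operator to
$\Lambda\alpha.\lambda\delta_\alpha.\,\pi\delta_\alpha$, with the corresponding
projection $\pi$. The translation commutes with variables, term abstraction and term
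application. It preserves typing and commutes with both kinds of substitution.

Each rule for an operator in Section~\ref{sec:prelim} translates to the unfolding of one
dictionary component, or to Church arithmetic on numerals. Thus $s\leadsto t$ implies
$s^\dagger=_\beta t^\dagger$. It follows that the function in the lemma is defined by
\[
 \lambda n:\Num.\;\pi_{\mathrm f}\delta_\sigma
   \bigl(n\,\sigma^\dagger\,U^\dagger\,(\pi_{\mathrm l}\delta_\sigma\ov0)\bigr).
\]
If $U$ and $\sigma$ use no higher kinds, this is a term of System~$\mathtt F$.
\hfill$\square$

\end{document}
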